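\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\GM}{\textsc{Graph Motif}}
\newcommand{\pmgm}{\textsc{MGM}}
\newcommand{\pxmgm}{\textsc{XMGM}}
\newcommand{\pxcgm}{\textsc{XCGM}}
\newcommand{\swone}{\mathsf{\# W[1]}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\bigos}{\mathcal{O}^*}
\newcommand{\bigot}{\tilde{\mathcal{O}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Counting Dichotomy\\ for Vertex-Colored Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An occurrence of a multiset of colors $M$ in a vertex-colored graph is a subtree whose vertices carry exactly the colors of $M$. Guillemot and Sikora stated a dichotomy for counting occurrences, with parameter $|M|$: the problem is FPT when $M$ is a set, and $\swone$-hard when $M$ is a multiset over two colors. We give a short, self-contained proof. The hardness follows from one identity, which expresses the number of multicolored cliques of a graph as an alternating sum of numbers of occurrences. The reduction needs no intermediate problem, no interpolation and no homomorphism basis. The algorithm follows from one product formula, which also yields the known $\bigos(2^{|M|})$ bound for the decision problem.
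\end{abstract}

\section{Introduction}

In a metabolic or protein interaction network, a functional unit is often known by the roles of its members rather than by the way they are linked. Lacroix et al.~\cite{LFS06} modeled the search for such units by the $\GM$ problem, in which roles are vertex colors and one looks for a connected subgraph carrying a prescribed multiset of colors $M$. One speaks of the \emph{colorful} case if no color is repeated in $M$, and of the \emph{multiset} case in general. To judge whether a motif is unusually frequent, one must also count its occurrences.

The decision problem is $\mathsf{NP}$-hard, but it is fixed-parameter tractable (FPT) in the size $k$ of the motif \cite{LFS06,FFHV11}. Guillemot and Sikora \cite{GS13} solved it in $\bigos(4^k)$ time and polynomial space by means of multilinear detection \cite{KW09}, and Bj\"orklund et al.~\cite{BKK16} lowered the time to $\bigos(2^k)$. Here $\bigos$ hides polynomial factors, and $\bigot$ will hide polylogarithmic ones. For counting, \cite{GS13} states the following dichotomy. We take it as the main theorem of that article, whose only numbered theorem is a quoted tool.

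\begin{theorem}[\cite{GS13}]\label{th:main}
Consider the problem of counting the subtrees whose multiset of colors is a given motif $M$ of size $k$, in a vertex-colored graph with $n$ vertices and $m$ edges.
\begin{enumerate}
\item If $M$ is a set, it is solvable in $\bigo(2^k k^3 m)$ time and $\bigo(k^2 n)$ space.
\item If $M$ is a multiset, it is $\swone$-hard for parameter $k$, even with two colors.
\end{enumerate}
\end{theorem}

The difficult part is Point 2. The argument of \cite{GS13} starts from multicolored cliques and passes through two intermediate problems on labeled trees in multigraphs, using an Eulerian path, two bijections and a M\"obius inversion over tuples. Its last step has a gap, described at the end of Section~\ref{sec:hard}. Brand and Roth \cite{BR17} later proved the stronger result that counting subtrees is hard even without colors. Their proof combines two interpolations with an inclusion-exclusion step, and it starts from the hardness of counting matchings, which is a substantial theorem in itself \cite{C13,CM14}. Results of this kind can also be derived in the homomorphism basis \cite{CDM17,RSW21}, which relies on the hardness of counting homomorphisms from graphs of large treewidth \cite{DJ04}. Counting connected vertex sets instead of subtrees is a different problem, treated in \cite{JM15}.

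Our contribution is a direct proof of Point 2, given in Section~\ref{sec:hard} and independent of the other proofs. We cut each edge of a graph into two halves, and we join the halves again between some pairs of vertex classes. In the alternating sum over all these choices, a set of halves cancels unless it contains a whole edge between every two classes. The motif is so small that such a set must be a clique. The only outside facts used are the hardness of counting cliques and Cayley's formula.

Taking a linear combination of gadgets, one choice per edge class, is the method of combined signatures of Curticapean and Xia \cite{CX15}. The closest use that we know is for edge-colorful matchings \cite{C15,CDR17}, where such a combination tests whether two half-edges come from the same edge. Splitting vertices also underlies the fractured graphs of \cite{RSW21}. To our knowledge, the identity of Lemma~\ref{lem:identity} and the resulting proof are new.

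Point 1 is proved in Section~\ref{sec:colorful} by inclusion-exclusion as in \cite{GS13}, with one product formula in place of arithmetic circuits. As a complement, Section~\ref{sec:finding} derives from this formula the decision bounds of \cite{GS13} for colorful and multiset motifs, in the improved form of \cite{BKK16}. We claim no new idea in these two parts, and we do not revisit the variants with gaps or weights.

\section{Definitions}

We define the problems, and then prove two lemmas needed only for the algorithms.

\subsection{Problems}

Graphs are simple, and $[k] = \{1,\dots,k\}$. A \emph{subtree} is a subgraph, not necessarily induced, which is a tree. For a coloring $\chi$ and a vertex set $S$, we write $\chi(S)$ for the multiset of colors of $S$. The multiplicity of a color $c$ in $M$ is $n_M(c)$.

\medskip
\noindent \textbf{Name:} \textsc{Multiset Graph Motif} ($\pmgm$)\\
\textbf{Input:} A graph $G = (V,E)$ with a vertex coloring $\chi$, a multiset of colors $M$, and the parameter $k$.\\
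\textbf{Solution:} A $k$-vertex subtree $(V_T,E_T)$ of $G$ with $\chi(V_T) \subseteq M$.
\medskip

Following \cite{GS13}, the problem is called $\pxmgm$ when $|M| = k$, and $\pxcgm$ when moreover $M$ is a set. The prefix $\#$ denotes the task of counting solutions, so that Theorem~\ref{th:main} concerns $\#\pxcgm$ and $\#\pxmgm$. As in \cite{GS13}, hardness refers to fpt Turing reductions, and the cost of a counting algorithm is measured in arithmetic operations and stored integers. We reduce from the counting version of the following problem.

\medskip
\noindent \textbf{Name:} \textsc{Multicolored Clique}\\
\textbf{Input:} A graph $G$ whose vertices are partitioned into independent sets $V_1,\dots,V_\ell$, where $\ell \geq 2$ is the parameter.\\
\textbf{Solution:} A clique of $G$ with $\ell$ vertices (necessarily one in each class).
\medskip

Counting the $\ell$-cliques of a graph $(V,E)$ is $\swone$-hard for parameter $\ell$ \cite{FG04}. The same follows for $\#\textsc{Multicolored Clique}$: take $V_i = V \times \{i\}$, and link $(u,i)$ to $(v,j)$ when $i \neq j$ and $uv \in E$. This multiplies the number of $\ell$-cliques by $\ell!$.

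\subsection{A polynomial for subtrees}

For the algorithms, we may assume that $2 \leq k \leq n$ and that $G$ has no isolated vertex. Take a variable $x_u$ for each vertex, and a variable $y_{uv}$ for each ordered pair of adjacent vertices. Define
\[
W_{0,u} = 0, \qquad W_{d,u} = x_u \prod_{v \in N_G(u)} \bigl(1 + y_{uv} W_{d-1,v}\bigr) \quad \text{for } d \geq 1,
\]
and let $P$ be the part of $\sum_{u \in V} W_{k,u}$ that has degree $k$ in the variables $x$. This is a generating polynomial for the branching walks of Nederlof \cite{N13}, in the version of \cite{BKK16}. For a subtree $T$ rooted at $u$, let $y^{T,u}$ be the product of the $y_{vw}$ over the edges $vw$ of $T$, directed away from $u$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item The part of $P$ that is multilinear in $x$ is the sum of the monomials $y^{T,u} \prod_{v \in V_T} x_v$ over all rooted $k$-vertex subtrees $(T,u)$ of $G$.
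\item $P$ can be evaluated at a point with $\bigo(km)$ additions and multiplications of univariate polynomials of degree at most $k$, storing $\bigo(n)$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1. A \emph{branching walk} from $u$ is a set $B$ of walks starting at $u$, which contains the one-vertex walk and is closed under nonempty prefixes. Its weight has one factor for each walk of $B$: the factor is $x_u$ for the one-vertex walk, and $y_{vw} x_w$ for a walk whose last step goes from $v$ to $w$. To specify $B$ is to choose, for each neighbor $v$ of $u$, either nothing or a branching walk from $v$. By induction, $W_{d,u}$ is therefore the total weight of the branching walks from $u$ whose walks have at most $d$ vertices. Hence $P$ is the total weight of the branching walks with $|B| = k$.

The weight of $B$ is multilinear in $x$ iff its walks end at distinct vertices. In this case their last steps form a tree directed away from $u$, and $B$ is the set of paths from the root in this tree. Conversely, each rooted subtree gives one such $B$.

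Point 2. Replace the value of each $x_u$ by $z$ times this value, for a new variable $z$. Run the recurrence modulo $z^{k+1}$, keeping only the levels $d-1$ and $d$, and read off the coefficient of $z^k$. Each of the $k$ levels takes $\bigo(m)$ operations.
\end{proof}

The second lemma is the classical inclusion-exclusion sieve, as in \cite{K82}. We write $\mathbf{1}_I \in \{0,1\}^k$ for the indicator vector of $I \subseteq [k]$.

\begin{lemma}\label{lem:sieve}
If $f(t_1,\dots,t_k)$ is homogeneous of degree $k$ over a commutative ring, then the coefficient of $t_1 \cdots t_k$ in $f$ is $\sum_{I \subseteq [k]} (-1)^{k-|I|} f(\mathbf{1}_I)$.
\end{lemma}

\begin{proof}
A monomial whose variables are indexed by $S \subseteq [k]$ is counted with the factor $\sum_{I \supseteq S} (-1)^{k-|I|}$, which is $1$ if $S = [k]$ and $0$ otherwise. The only monomial of degree $k$ with $S = [k]$ is $t_1 \cdots t_k$.
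\end{proof}

\section{Counting vertex-colored subtrees}

The two points of Theorem~\ref{th:main} follow from Propositions~\ref{prop:colorful} and~\ref{prop:hard}, respectively.

\subsection{An FPT algorithm for the colorful case}\label{sec:colorful}

\begin{proposition}\label{prop:colorful}
The solutions of $\pxcgm$ can be counted in $\bigo(2^k k^3 m)$ time and $\bigo(kn)$ space.
\end{proposition}

\begin{proof}
Rename the colors so that $M = [k]$. In $P$, set every $y_{uv}$ to $1$, and set $x_v$ to $t_{\chi(v)}$ if $\chi(v) \in M$ and to $0$ otherwise. A monomial becomes $t_1 \cdots t_k$ iff its variables $x$ are indexed by $k$ distinct vertices with colors $1,\dots,k$. By Lemma~\ref{lem:poly}, the coefficient of $t_1 \cdots t_k$ thus counts each solution $k$ times, once for each root. Lemma~\ref{lem:sieve} obtains this coefficient from $2^k$ evaluations of $P$. With schoolbook multiplication of polynomials, each evaluation takes $\bigo(k^3 m)$ time and $\bigo(kn)$ space.
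\end{proof}

The integers involved have $\bigo(k \log n)$ bits, since a branching walk with at most $k$ walks can be built one walk at a time, with at most $kn$ choices at each step.

\subsection{Hardness of the multiset case}\label{sec:hard}

Let $G$ be an instance of \textsc{Multicolored Clique} with classes $V_1,\dots,V_\ell$, and let $\kappa(G)$ be its number of solutions. An edge between $V_i$ and $V_j$ has \emph{type} $\{i,j\}$. The types are thus the edges of the complete graph $K_\ell$ on $[\ell]$.

For each set of types $J \subseteq E(K_\ell)$, we build a graph $H_J$ (see Figure~\ref{fig:gadget}). The vertices of $G$ are colored blue, and each edge $e = uv$ of $G$ is replaced as follows:
\begin{itemize}
\item if the type of $e$ is in $J$, we add one red vertex, adjacent to $u$ and $v$;
\item otherwise, we add two red leaves, one adjacent to $u$ and one to $v$.
\end{itemize}
In both cases, the new edges at $u$ and $v$ are named $(u,e)$ and $(v,e)$, and are called the \emph{halves} of $e$. All the graphs $H_J$ then have the same edge set, and the blue endpoint of a half does not depend on $J$.

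\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[semithick,
  b/.style={circle,draw,fill=blue!20,minimum size=15pt,inner sep=0pt},
  r/.style={rectangle,draw,fill=red!60,minimum size=6pt,inner sep=0pt}]
  \node[b] (u1) at (0,0) {$u$};
  \node[r] (r1) at (2,0) {};
  \node[b] (v1) at (4,0) {$v$};
  \draw (u1) -- node[above] {$(u,e)$} (r1);
  \draw (r1) -- node[above] {$(v,e)$} (v1);
  \node at (2,-0.7) {type in $J$};
  \node[b] (u2) at (6,0) {$u$};
  \node[r] (r2) at (7.7,0) {};
  \node[r] (r3) at (8.3,0) {};
  \node[b] (v2) at (10,0) {$v$};
  \draw (u2) -- node[above] {$(u,e)$} (r2);
  \draw (r3) -- node[above] {$(v,e)$} (v2);
  \node at (8,-0.7) {type not in $J$};
\end{tikzpicture}
\end{center}
\caption{The two replacements of an edge $e = uv$. Squares are red vertices.}\label{fig:gadget}
\end{figure}

The motif $M$ consists of $\ell$ copies of blue and $(\ell-1)^2$ copies of red, so its size is $k = \ell(\ell-1)+1$. Let $N(H_J)$ be the number of subtrees of $H_J$ whose multiset of colors is $M$.

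\begin{lemma}\label{lem:identity}
We have
\[
\sum_{J \subseteq E(K_\ell)} (-1)^{|J|}\, N(H_J) \;=\; (-1)^{\ell-1}\, \ell^{\ell-2}\, \kappa(G).
\]
\end{lemma}

\begin{proof}
A \emph{candidate} is a set $F$ of $\ell(\ell-1)$ halves having exactly $\ell$ blue endpoints in total. Let $H_J[F]$ be the subgraph of $H_J$ formed by $F$ and its endpoints. A tree has $k$ vertices iff it has $\ell(\ell-1)$ edges, so $N(H_J)$ is the number of candidates $F$ for which $H_J[F]$ is a tree. The left-hand side is therefore the sum, over all candidates $F$, of
\[
\sigma(F) = \sum_{J \,:\, H_J[F] \text{ is a tree}} (-1)^{|J|}.
\]

Suppose first that, for some type $p$, no edge of type $p$ has both halves in $F$. Adding $p$ to $J$, or removing it, then only renames some red leaves of $H_J[F]$. The terms of $\sigma(F)$ cancel in pairs, and $\sigma(F) = 0$.

Otherwise, $F$ contains both halves of an edge of each of the $\binom{\ell}{2}$ types, and this accounts for all of $F$. These $\binom{\ell}{2}$ edges of $G$ lie on $\ell$ vertices, so they form a clique. Conversely, the halves of each $\ell$-clique form one such candidate. Identify the vertex of the clique in $V_i$ with $i$. Then $H_J[F]$ is obtained from the graph $([\ell],J)$ by subdividing its edges and attaching leaves, so it is a tree iff $J$ is a spanning tree of $K_\ell$. By Cayley's formula there are $\ell^{\ell-2}$ such sets $J$, each of size $\ell-1$. Hence $\sigma(F) = (-1)^{\ell-1} \ell^{\ell-2}$.
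\end{proof}

\begin{proposition}\label{prop:hard}
For parameter $k$, the problem $\#\pxmgm$ is $\swone$-hard. This holds even for bipartite graphs with one blue side and one red side, in which red vertices have degree at most $2$.
\end{proposition}

\begin{proof}
Each $H_J$ has this form and is built in polynomial time. By Lemma~\ref{lem:identity}, we compute $\kappa(G)$ with $2^{\binom{\ell}{2}}$ oracle calls, all with parameter $k = \ell(\ell-1)+1$. This is an fpt Turing reduction from $\#\textsc{Multicolored Clique}$.
\end{proof}

Two oracle calls are in fact enough. Since trees are connected, $N$ is additive over disjoint unions, so we can merge the graphs $H_J$ according to the parity of $|J|$.

We end with the gap mentioned in the introduction, which concerns Proposition~6 in the arXiv version of \cite{GS13}. That proof subdivides each edge $uv$, replaces $u$ and $v$ by several copies, and assumes that the subdividing vertex has degree at most $2$ in any solution. However, this vertex is adjacent to all copies of $u$ and $v$. For instance, two parallel edges $uv$, with two copies of $u$ and one of $v$, give $K_{2,3}$. Only $2$ of its $12$ spanning trees come from solutions of the intermediate problem, so the map described there is not onto. Our construction makes no copies of blue vertices, and the difficulty does not arise.

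\section{Finding vertex-colored subtrees}\label{sec:finding}

Guillemot and Sikora decide $\pmgm$ in $\bigot(4^k k^2 m)$ time, and its colorful case in $\bigot(2^k k^2 m)$ time, both in $\bigot(kn)$ space. The next statement covers both bounds. We use the substitution of \cite{BKK16}, analyzed through determinants as in \cite{EKW25}.

\begin{proposition}[\cite{BKK16}]\label{prop:finding}
A randomized algorithm decides $\pmgm$ in $\bigot(2^k k^2 m)$ time and $\bigot(kn)$ space. It has no false positives, and it accepts a positive instance with probability at least $1/2$.
\end{proposition}

\begin{proof}
We work in characteristic $2$, and we may assume that $n_M(c) \leq k$ for all $c$. For each color $c$ and $j \in [n_M(c)]$, take a vector $b_{c,j}$ of $k$ new variables. With further variables $s_{v,j}$, give each vertex $v$ of color $c$ the vector
\[
a_v = \sum_{j=1}^{n_M(c)} s_{v,j}\, b_{c,j}.
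\]
We claim that $\det(a_{v_1},\dots,a_{v_k})$ is a nonzero polynomial iff the $v_i$ are distinct and their multiset of colors is contained in $M$. A repeated vertex gives two equal columns. A color $c$ that is used too often gives more than $n_M(c)$ columns in the span of $n_M(c)$ vectors. If neither happens, we can set the variables $s$ so that the columns are distinct vectors $b_{c,j}$, and then set these to the unit vectors. This proves the claim.

In $P$, substitute $x_v = \sum_{i=1}^k a_{v,i}\, t_i$, and let $Q$ be the coefficient of $t_1 \cdots t_k$. The coefficient of $t_1 \cdots t_k$ in $x_{v_1} \cdots x_{v_k}$ is the permanent of $(a_{v_1},\dots,a_{v_k})$, which equals the determinant in characteristic $2$. By the claim and Lemma~\ref{lem:poly},
\[
Q = \sum_{(T,u)} y^{T,u} \det(a_v : v \in V_T),
\]
where $(T,u)$ ranges over the rooted solutions and every term is nonzero. The monomials $y^{T,u}$ are distinct, so $Q \neq 0$ iff a solution exists.

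A nonzero polynomial of degree $D$ vanishes at a uniform random point over a finite field $\mathbb{F}$ with probability at most $D/|\mathbb{F}|$ \cite{S80,Z79}. As $Q$ has degree less than $3k$, we evaluate it at a random point over a field of characteristic $2$ and size between $6k$ and $12k$, and we accept iff the value is nonzero. The vectors $a_v$ are computed one color at a time, in $\bigot(k^2 n)$ time and $\bigot(kn)$ space. Lemma~\ref{lem:sieve} then gives the value of $Q$ from $2^k$ evaluations of $P$. Polynomials of degree $k$ can be multiplied with $\bigot(k)$ field operations \cite{CK91}, so by Lemma~\ref{lem:poly} each evaluation takes $\bigot(k^2 m)$ time and $\bigot(kn)$ space.
\end{proof}

\section{Conclusion}

The hardness of counting two-colored motifs comes down to a cancellation between two ways of replacing an edge. The colors play a single role in it: they fix the number of original vertices, which turns a set with one edge of each type into a clique.

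This suggests two questions. Is there an equally short identity for uncolored subtrees, which would simplify the result of \cite{BR17}? Is there one for paths, whose hardness was shown in \cite{FG04}?

\end{document}
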